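\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\cF}{{\mathcal F}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\B}{{\mathbb B}}
\newcommand{\ad}{\mbox{{\sf AD}}}
\newcommand{\hull}{\mathop{\mathrm{Hull}}\nolimits}
\newcommand{\crit}{\mathop{\mathrm{crit}}\nolimits}
\newcommand{\ran}{\mathop{\mathrm{ran}}\nolimits}
\newcommand{\otp}{\mathop{\mathrm{otp}}\nolimits}
\newcommand{\cf}{\mathop{\mathrm{cof}}\nolimits}
\newcommand{\lh}{\mathop{\mathrm{lh}}\nolimits}
\newcommand{\claim}[1]{\bigskip\noindent{\em Claim #1.}}
\newcommand{\pf}{\medskip\noindent{\em Proof.}\ }
\newcommand{\done}{\hfill$\square$\medskip}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{Uniform indiscernibles in the mouse limit of $M_1$}
\author{Claude}
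\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

Our background theory is $\mbox{\sf ZF}+\ad+\mbox{\sf DC}$. The objects we
consider are computed in $L(\mathbb R)$, so the main results also hold under
$\mbox{\sf ZFC}+\ad^{L(\mathbb R)}$. We take as known the theory of mice and
iteration trees in \cite{outline}, and the basic facts about the projective
ordinals in \cite{jackson}. Let us recall the objects involved.

The first $\omega$ uniform indiscernibles are $u_n=\omega_n$ for $n\ge 1$, and
$u_\omega$ is their sup. For $m\ge 1$ we have $\cf(u_{m+1})=u_2$, and every
ordinal below $u_{m+1}$ has the form $\tau^{L[z]}(u_1,\dots,u_m)$ for some real
$z$ and Skolem term $\tau$. The ultrapower of $\omega_1$ by $W_m$, the $m$-fold
product of the club measure on $\omega_1$, is $u_{m+1}$.

For a real $x$, $M_1(x)$ is the minimal iterable proper class $x$-mouse with a
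Woodin cardinal. Let $\cF$ be the directed system of its nondropping iterates by
countable stacks of countable trees, and let $M_{1,\infty}(x)$ be the direct
limit of $\cF$. Woodin showed that the Woodin cardinal of $M_{1,\infty}(x)$ is
$u_\omega$. See \cite{hjorth} and \cite{sargsyan} for this and related results.
Zhu \cite{zhu} then showed that the universe of $M_{1,\infty}|u_\omega$ is
$L_{\kappa_3}[T_2]\cap V_{u_\omega}$. Here $T_2$ is the Martin--Solovay tree,
$\kappa_3^x$ is the height of the least admissible set containing $T_2$ and $x$,
and we omit $x$ when it is recursive.

We are concerned with the two conjectures at the end of Zhu's paper.

\bigskip\noindent
{\em Conjecture A} (\cite[Conjecture 6.1]{zhu}). If $A\subseteq u_\omega$ belongs
to $M_{1,\infty}$, then either $u_n\in A$ for all large $n$, or $u_n\notin A$ for
all large $n$.

\bigskip\noindent
{\em Conjecture B} (\cite[Conjecture 6.2]{zhu}). For reals $x$ and $y$,
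$\kappa_3^x\le\kappa_3^y$ iff
\[
 (u_n^+)^{M_{1,\infty}(x)}\le (u_n^+)^{M_{1,\infty}(y)}
 \quad\text{for all large $n$.}
\]

We show that both are false. The main work concerns Conjecture A. Since
$u_\omega$ is regular in $M_{1,\infty}$, that model has no function sending each
$n$ to $u_n$. It turns out to have a function sending each $u_n$ to $n$. We find
this function by identifying the level at which $u_n$ becomes singular.

Fix a real $x$, and write $M=M_{1,\infty}(x)$ and $\delta=u_\omega$. For
$N\in\cF$, $\delta^N$ is the Woodin cardinal of $N$, and $\pi_{N,N'}$ and
$\pi_{N,\infty}$ are the maps of the system. All premice are over $x$, and
Woodinness is always witnessed by extenders from the sequence. We index levels by
their ordinal height. If $R$ is a passive premouse, then $J_\theta(R)$ is the
structure of height $\theta$ obtained by continuing $R$ with no further
extenders. Thus $N|\theta=J_\theta(N|\delta^N)$ for all limit $\theta>\delta^N$,
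and likewise for $M$.

We write $h^P$ for the canonical $\Sigma_1$ Skolem function of $P$, and
$\hull^P(Y)$ for the set of its values at integers and finite sequences from
$Y$. Note that $h^{J_\theta(R)}\subseteq h^{J_{\theta'}(R)}$ when
$o(R)<\theta\le\theta'$.

\begin{definition}\label{qdef}
Let $\alpha<\delta$ be an uncountable limit cardinal of $M$.
\begin{itemize}
\item[(a)] $Q(\alpha)=J_\theta(M|\alpha)$, where $\theta>\alpha$ is such that
$\alpha$ is regular in $J_\theta(M|\alpha)$ and singular in
$J_{\theta+\omega}(M|\alpha)$.
\item[(b)] $p(\alpha)$ is the least finite set $p$ of ordinals above $\alpha$
such that
\[
 Q(\alpha)=\hull^{Q(\alpha)}((\alpha+1)\cup p).
\]
Finite sets are wellordered by letting $p<q$ iff $\max(p\triangle q)\in q$.
\end{itemize}
These are undefined if there is no such $\theta$ or $p$.
\end{definition}

We shall use the $*$-map from Woodin's analysis of HOD (see \cite{steelwoodin}).
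For an ordinal $\xi$, let
\[
 \xi^*=\min\{\pi_{N,\infty}(\xi)\mid N\in\cF\},
\]
and call $N$ {\em $\xi$-stable} if it attains the minimum. If $N$ is
$\xi$-stable, then so is each iterate $N'$ of $N$, and $\pi_{N,N'}(\xi)=\xi$. So
any finitely many ordinals have a common stable $N$, and $\xi\mapsto\xi^*$ is
strictly increasing. Each iteration map is definable in some $L[z]$, and so fixes
each $u_k$. Thus every $N$ is $u_k$-stable.

\begin{definition}
For $k,m\ge 1$, let $c_k=u_k^*$ and $\eta_m=\sup\{\xi^*\mid \xi<u_{m+1}\}$.
\end{definition}

We have $\delta<c_m<\eta_m\le c_{m+1}$. Our main theorem is the following.

\begin{theorem}\label{main}
Let $m\ge 2$ and $\alpha=u_{m+1}$. Then $Q(\alpha)$ and $p(\alpha)$ are defined,
and there is a $\Sigma_1$-elementary
\[
 \sigma\colon Q(\alpha)\to M|\eta_m
\]
such that
\begin{itemize}
\item[(1)] $\crit(\sigma)=\alpha$ and $\sigma(\alpha)=\delta$, and
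\item[(2)] $\sigma(p(\alpha))=\{c_1,\dots,c_m\}$.
\end{itemize}
In particular, $\alpha$ is Woodin in $Q(\alpha)$, and $p(\alpha)$ has exactly $m$
elements.
\end{theorem}

\begin{corollary}\label{cor}
There are sets $A,B\subseteq u_\omega$ and a function
$f\colon u_\omega\to u_\omega$, all definable over $M|u_\omega$ and hence in $M$,
such that
\begin{itemize}
\item[(1)] for $n\ge 3$, $u_n\in A$ iff $n$ is even,
\item[(2)] $\{n\mid u_n\in B\}$ computes the theory of $M_1(x)$ in the parameters
$u_1,u_2,\dots$, and
\item[(3)] for $n\ge 2$, $f(u_{n+1})=u_n$.
\end{itemize}
So Conjecture A fails, as does its relativization to each real.
\end{corollary}

The upper bounds needed for Theorem \ref{main} come from the next lemma.

\begin{lemma}\label{bound}
Let $m\ge 1$ and $\xi_1,\dots,\xi_k<u_{m+1}$. Then
\[
 \hull^{M|\eta_m}(\{\delta,\xi_1^*,\dots,\xi_k^*\})\cap\delta\subseteq u_{m+1}.
\]
\end{lemma}

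The closest earlier result is Hjorth's boundedness lemma for iterations
\cite{hjorth}. He used it to show that a prewellordering of the form
``$L[y,y',z]\models\varphi(y,y',z)$'', with $z$ fixed, has length less than $u_2$.
The idea of bounding iterations that preserve a fixed ordinal height is his. We
use it at $W_m$-almost every point. Our lower bounds come from counting the
values that the extender algebra can force, as in Woodin's proof that
$\delta\ge u_\omega$.

Conjecture B fails for a simpler reason.

\begin{theorem}\label{kappa}
There are reals $x$ and $y$ such that $\kappa_3^x<\kappa_3^y$, while
\[
 (u_n^+)^{M_{1,\infty}(y)}<(u_n^+)^{M_{1,\infty}(x)}\quad\text{for all $n\ge 1$.}
\]
So both implications in Conjecture B fail.
\end{theorem}

The remaining sections contain the proofs.

\section{Proof of Lemma \ref{bound}}

We use three standard facts from \cite{outline}.

\begin{itemize}
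\item[(I)] $M_1(x)$ is iterable for countable stacks of countable normal trees,
where at the start of a round one may drop to an initial segment of the current
model. In a stack of length $\omega$ by its strategy, there are only finitely
many drops along the main branch, and the direct limit is wellfounded.

\item[(II)] Let $S$ be a 1-small premouse, and let $\mu$ be either $o(S)$ or an
uncountable limit cardinal of $S$. Then either $S=J_\zeta(S|\mu)$ for some
$\zeta$, or $\mu$ fails to be Woodin in some $J_\zeta(S|\mu)\lhd S$.\footnote{Let
$E$ be the first extender indexed above $\mu$. If $\mu$ were Woodin up to that
index, then $S|\crit(E)$ would have a Woodin cardinal. This is immediate if
$\mu<\crit(E)$, and follows by taking the ultrapower by $E$ otherwise. We only
apply (II) when $S|\mu$ is passive.}

\item[(III)] (Martin--Steel; see \cite[Theorem 6.10]{outline}.) If $b$ and $c$
are distinct cofinal branches of a normal tree $\cT$, then $\delta(\cT)$ is
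Woodin with respect to every subset of $\delta(\cT)$ that lies in the wellfounded
parts of both branch models.
\end{itemize}

Let $s=\langle\xi_1,\dots,\xi_k\rangle$, and let $\gamma<\delta$ be in the hull.
There are $e<\omega$ and a limit ordinal $\xi<u_{m+1}$, above $u_m$ and the
entries of $s$, such that $\gamma=h^{M|\xi^*}(e,\delta,s^*)$. Fix $N\in\cF$ that
is stable for $\xi$ and the entries of $s$. For every iterate $N'$ of $N$, the
ordinal
\[
 \gamma^{N'}=h^{N'|\xi}(e,\delta^{N'},s)
\]
is defined and below $\delta^{N'}$, and $\pi_{N',\infty}(\gamma^{N'})=\gamma$.

Choose functions $a\mapsto\xi_a$ and $a\mapsto s_a$, with countable values, that
represent $\xi$ and $s$ in the ultrapower by $W_m$. The ultrapower of $N'$ by
$W_m$, formed using all functions, satisfies \L o\'s's theorem because $N'$ has a
definable wellorder. It is $N'$ itself, because $N'|\delta^{N'}$ is countable.
Thus for each iterate $N'$ of $N$,
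\begin{equation}\label{los}
 \text{for $W_m$-a.e. $a$,}\qquad
 \gamma^{N'}=h^{N'|\xi_a}(e,\delta^{N'},s_a).
\end{equation}
Also, any fixed countable ordinal is below $\xi_a$ for a.e. $a$.

Fix $a$ such that $\theta=\xi_a$ is a limit ordinal above $\delta^N$ and the
entries of $s_a$, and such that the equation in (\ref{los}) holds for $N$. Call a
premouse $R$ {\em good} if
\begin{itemize}
\item[(a)] $R\equiv N|\delta^N$ and $o(R)<\theta$,
\item[(b)] $J_\theta(R)$ is a premouse in which $o(R)$ is Woodin, and
\item[(c)] $\gamma(R)=h^{J_\theta(R)}(e,o(R),s_a)$ is defined, and is an ordinal
below $o(R)$.
\end{itemize}
Let $T_a$ be the tree of all finite sequences
\[
 \langle (R_0,\alpha_0),\cT_0,(R_1,\alpha_1),\dots,\cT_{n-1},(R_n,\alpha_n)\rangle
\]
such that $R_0=N|\delta^N$, $\alpha_0=\gamma^N$, each $R_l$ is good, and for
$l<n$,
\begin{itemize}
\item[(i)] $\cT_l$ is a normal tree on $R_l$, whose length and the heights of
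whose models are below $\theta$,
\item[(ii)] $\cT_l$ has last model $R_{l+1}$, and its main branch does not drop,
and
\item[(iii)] the main branch embedding $i_l$ satisfies
$i_l(\gamma(R_l))=\gamma(R_{l+1})$ and $\alpha_{l+1}<i_l(\alpha_l)$.
\end{itemize}
We do not require that $\cT_l$ be by any strategy. Note that
$\alpha_l\le\gamma(R_l)$ for all $l$.

\claim{1} $T_a$ is wellfounded.

\pf Suppose we have an infinite branch, and let $P_l=J_\theta(R_l)$. We extend
the stack leading to $N$ by $\omega$ further rounds, following the strategy in
(I). We arrange that at the start of round $l$, $P_l$ is an initial segment of
the current model. This holds for $P_0=N|\theta$.

In round $l$ we drop to $P_l$, and play the extenders of $\cT_l$ as a $0$-maximal
tree on $P_l$. The ordinal $o(R_l)$ is regular in $P_l$, and $R_l$ is a rank
initial segment of $P_l$. So as long as the two trees use the same branches, the
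nondropping models of the new tree end-extend those of $\cT_l$, and the dropping
models are the same.

Suppose the branches agree below a limit ordinal $\lambda<\lh(\cT_l)$. Let $b$ be
the branch that $\cT_l$ chooses at $\lambda$. Let $c$ be the branch that the
strategy chooses, and $S$ its model. Let $K$ be the common part model at
$\lambda$, and $\mu=o(K)$.

Suppose first that $\mu<o(\mathcal M^{\cT_l}_\lambda)$. Then
$\mathcal M^{\cT_l}_\lambda$ has an extender indexed above $\mu$. Indeed, either
$E_\lambda^{\cT_l}$ is one, or $\mathcal M^{\cT_l}_\lambda=R_{l+1}$, whose
extender indices are cofinal in its height. By (II), the first level
$K^+=J_\zeta(K)$ in which $\mu$ is not Woodin is an initial segment of
$\mathcal M^{\cT_l}_\lambda$. In particular $\zeta<\theta$. By (II) again, either
$K^+\unlhd S$ or $S\lhd K^+$. In the second case $S$ is sound, so $c$ does not
drop, so $o(S)\ge\theta$, a contradiction. Hence $K^+\unlhd S$, and $b=c$ by
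(III).

Otherwise $\lambda$ is the last index of $\cT_l$, and $K=R_{l+1}$. We then end
the round with $c$, whether or not $c=b$. Since $\mu$ is Woodin in $P_{l+1}$,
(II) gives $P_{l+1}\unlhd S$ or $S\lhd P_{l+1}$. The second alternative is ruled
out as in the last paragraph. So $P_{l+1}\unlhd S$.

If this last case does not arise, then we play all of $\cT_l$. We reach a
nondropping iterate $J_\zeta(R_{l+1})$ of $P_l$. Here $\zeta\ge\theta$, so again
$P_{l+1}$ is an initial segment of the last model. This completes the
construction of the stack.

By (I), for all large $l$ round $l$ ends at $P_{l+1}$ itself and its main branch
does not drop. It thus gives a $\Sigma_1$-elementary $k_l\colon P_l\to P_{l+1}$,
and the direct limit under the $k_l$ is wellfounded. Each $k_l$ sends $o(R_l)$,
the sup of the extender indices, to $o(R_{l+1})$. By wellfoundedness, each entry
of $s_a$ is moved by only finitely many $k_l$. So for all large $l$,
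\[
 k_l(\gamma(R_l))=\gamma(R_{l+1})=i_l(\gamma(R_l)).
\]

We show that for such $l$, the maps $k_l$ and $i_l$ agree on $\gamma(R_l)+1$.
This is clear unless the round ended with $c\ne b$. In that case write
$\gamma'=\gamma(R_{l+1})$ and $E_\beta=E_\beta^{\cT_l}$, and let $\beta$ be least
such that $\nu(E_\beta)>\gamma'$. Let $E_\rho$ be the first extender used along
$b$ with $\rho\ge\beta$. It is applied to a model with index $\beta'\le\beta$. No
ordinal in the interval $[\crit(E_\rho),\nu(E_\rho))$ is in the range of $i_l$,
because later critical points along $b$ are at least $\nu(E_\rho)$. Since
$\gamma'\in\ran(i_l)$ and $\gamma'<\nu(E_\rho)$, we get
\[
 \gamma'<\crit(E_\rho)<\nu(E_{\beta'}).
\]
So $\beta'=\beta$. Thus $\beta\in b$, and the remaining embedding along $b$ has
critical point above $\gamma'$. The same argument applies to $c$, since
$\gamma'\in\ran(k_l)$. Hence both $i_l$ and $k_l$ agree with
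$i^{\cT_l}_{0,\beta}$ on $\gamma(R_l)+1$.

It follows that $\alpha_{l+1}<k_l(\alpha_l)$ for all large $l$. This contradicts
the wellfoundedness of the direct limit. \done

All ordinals occurring in a node of $T_a$ are below the countable ordinal
$\theta$. So the tree relation of $T_a$, on real codes for its nodes, is
$\Sigma^1_1$ in any real coding $\theta$, $s_a$ and $N|\delta^N$. By Claim 1 and
$\Sigma^1_1$ boundedness, the rank of $T_a$ is countable.

We now let $a$ vary. Call
\[
 q=\langle (N_0,\alpha_0),\cT_0,\dots,\cT_{n-1},(N_n,\alpha_n)\rangle
\]
a {\em true sequence} if $(N_0,\alpha_0)=(N,\gamma^N)$, each $N_{l+1}\in\cF$ is an
iterate of $N_l$ via the countable normal tree $\cT_l$ played by the strategy, and
$\alpha_{l+1}<\pi_{N_l,N_{l+1}}(\alpha_l)$. Put $v(q)=\pi_{N_n,\infty}(\alpha_n)$.
By (\ref{los}), cutting the models of $q$ at their Woodin cardinals gives a node
of $T_a$ for a.e. $a$. Let $r(q)$ be the ordinal represented modulo $W_m$ by the
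function sending $a$ to the rank of this node in $T_a$. The function has
countable values, so $r(q)<u_{m+1}$. If a true sequence $q'$ properly extends
$q$, then $r(q')<r(q)$.

\claim{2} $v(q)\le r(q)$ for every true sequence $q$.

\pf We use induction on $v(q)$. Let $\beta<v(q)$, and choose $N'\in\cF$ with
$\beta\in\ran(\pi_{N',\infty})$. Comparing $N_n$ with $N'$ gives a normal iterate
$N_{n+1}$ of $N_n$ and an ordinal $\alpha_{n+1}$ such that
$\pi_{N_{n+1},\infty}(\alpha_{n+1})=\beta$. This extends $q$ to a true sequence
$q'$ with $v(q')=\beta$. Hence $\beta\le r(q')<r(q)$. \done

Applying Claim 2 to $q=\langle(N,\gamma^N)\rangle$, we get $\gamma<u_{m+1}$. This
proves Lemma \ref{bound}.

\section{Proof of Theorem \ref{main}}

Let $N\in\cF$ or $N=M$. Let $\B^N$ be Woodin's extender algebra of $N$ at
$\delta^N$, with generic real $\dot y$. In $N$ it is a complete Boolean algebra
with the $\delta^N$-chain condition. If $N\in\cF$, then every real is generic for
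the extender algebra of some iterate of $N$ in $\cF$. (See
\cite[\S 7.2]{outline}.) Since stability passes to iterates, we can make a given
real generic over an $N$ that is stable for any given finite set of ordinals.

For $u>\delta^N$, let
\begin{align*}
 V^N(u)=\{\zeta\mid{}&\text{some condition in $\B^N$ forces that $\zeta$ is the}\\
 &\text{least $\dot y$-admissible ordinal above $u$}\}.
\end{align*}
For an ordinal $\xi$ and a finite sequence $s$ from $\xi$, let
\begin{align*}
 D^N(s,\xi)=\{\beta<\xi\mid{}&\text{some condition in $\B^N$ forces that $\beta$ is}\\
 &\text{definable over $L_\xi[\dot y]$ from $s$ and $\dot y$}\},
\end{align*}
and let
\[
 g^N(s,\xi)=\otp(D^N(s,\xi)).
\]
By the chain condition and the regularity of $\delta^N$ in $N$, both
$\otp(V^N(u))$ and $g^N(s,\xi)$ are below $\delta^N$.

The Boolean values of statements about $L_\xi[\dot y]$ are computed by the usual
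ramified recursion on $\xi$. So $V^N(u)\cap\xi$, its order type, and $g^N(s,\xi)$
are primitive recursive set functions of $N|\delta^N$ and the displayed
arguments. Such functions are uniformly $\Sigma_1$ over transitive sets that are
closed under the primitive recursive set functions \cite{jensenkarp}. The
primitive recursively closed ordinals are cofinal in $u_{m+1}$, and the $*$-map
preserves this property. So $M|\eta_m$ is primitive recursively closed, and so
are its $\Sigma_1$ hulls. We use this below without further comment.

Fix $m\ge 1$, and write $\alpha=u_{m+1}$, $\vec u=\langle u_1,\dots,u_m\rangle$,
and $\vec c=\langle c_1,\dots,c_m\rangle$. For a real $y$, let $\zeta_m(y)$ be the
least $y$-admissible ordinal above $u_m$. Clearly $\zeta_m(y)<\alpha$.

\claim{1} The ordinals $\zeta_m(y)$ are cofinal in $\alpha$. If $\xi$ is
admissible and $u_m<\xi<\alpha$, then
\[
 \xi\le g^M(\vec c,\xi^*)<\alpha.
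\]

\pf Let $\beta<\alpha$, say $\beta=\tau^{L[z]}(\vec u)$, and let $y=z^\#$. Each
ordinal below $\beta$ is the value of a term at finitely many $z$-indiscernibles
below $u_m$, together with $u_m$ and finitely many of the next $\omega$
indiscernibles. The order of two such values can be read off from $y$ and the
order of the indices of the indiscernibles. Also $u_k$ is the $u_k$-th
$z$-indiscernible. So there is a prewellordering of length $\beta$, on a subset
of $\omega\times u_m^{<\omega}$, that is definable over $L_{u_m}[y]$ from $y$ and
$u_1,\dots,u_{m-1}$. It follows that $\beta<\zeta_m(y)$. This proves the first
assertion.

Now let $\xi$ be as in the claim, and suppose $\beta<\xi$. The rank function of
this prewellordering is primitive recursive in the prewellordering and $\beta$,
so it belongs to $L_\xi[y]$. Thus $\beta$ is definable over $L_\xi[y]$ from
$\vec u$ and $y$. Choose $N$ that is stable for $\beta$ and $\xi$, with $y$
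generic over $N$. Then $\beta\in D^N(\vec u,\xi)$, so
$\beta^*\in D^M(\vec c,\xi^*)$. As this holds for all $\beta<\xi$, we get
$\xi\le g^M(\vec c,\xi^*)$. The upper bound is an instance of Lemma \ref{bound}.
\done

Let $V_m=V^M(c_m)\cap\eta_m$.

\claim{2} $\zeta_m(y)^*\in V_m$ for every real $y$, and $\otp(V_m)=u_2$.

\pf Given $y$, choose $N$ that is stable for $\zeta_1(y)$ and $\zeta_m(y)$, with
$y$ generic over $N$. Then $\zeta_m(y)\in V^N(u_m)$, so $\zeta_m(y)^*\in V_m$. By
Claim 1, these ordinals are cofinal in $\eta_m$. Hence
$\otp(V_m)\ge\cf(\eta_m)=\cf(\alpha)=u_2$.

For the other inequality, let $z$ be a real coding $y$ and $N|\delta^N$. The
ordinal $\otp(V^N(u_m)\cap\zeta_m(y))$ is below $\delta^N$, and is defined in
$L[z]$ from $z$ and $u_m$ by a formula that does not depend on $m$. By
indiscernibility it equals $\otp(V^N(u_1)\cap\zeta_1(y))$. Applying
$\pi_{N,\infty}$, we get
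\[
 \otp(V_m\cap\zeta_m(y)^*)=\otp(V_1\cap\zeta_1(y)^*).
\]
The right side is below $\delta$, and belongs to
$\hull^{M|\eta_1}(\{\delta,c_1,\zeta_1(y)^*\})$. By Lemma \ref{bound} it is below
$u_2$. So $\otp(V_m)\le u_2$. \done

Let $e_m\colon u_2\to V_m$ be the increasing enumeration, and let
\[
 f_m(\beta)=g^M(\vec c,e_m(\beta))\qquad\text{for }\beta<u_2.
\]
Both $e_m$ and $f_m$ are $\Sigma_1$ over $M|\eta_m$ in the parameters $\delta$
and $\vec c$. Let
\[
 X_m=\hull^{M|\eta_m}(\alpha\cup\{\delta,c_1,\dots,c_m\}).
\]

\claim{3} $X_m\cap\delta=\alpha$, and $f_m$ maps $u_2$ cofinally into $\alpha$.

\pf Let $\gamma\in X_m\cap\delta$. There is an admissible $\xi$ with
$u_m<\xi<\alpha$ such that
\[
 \gamma\in\hull^{M|\xi^*}(\xi\cup\{\delta,c_1,\dots,c_m\}).
\]
Let $\beta=g^M(\vec c,\xi^*)$, and let
\[
 \gamma'=\sup\bigl(\hull^{M|\xi^*}(\beta\cup\{\delta,c_1,\dots,c_m\})\cap\delta\bigr).
\]
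By Claim 1, $\xi\le\beta$, so $\gamma\le\gamma'$. Since $\beta<\delta$ and
$\delta$ is regular in $M$, we have $\gamma'<\delta$. But $\gamma'$ is primitive
recursive in $M|\delta$, $\vec c$ and $\xi^*$. So $\gamma'<\alpha$ by Lemma
\ref{bound}. This shows that $X_m\cap\delta=\alpha$.

Since $u_2\le\alpha$, the values of $f_m$ lie in $X_m\cap\delta=\alpha$. By
Claims 1 and 2, they are cofinal in $\alpha$. \done

Let $Q$ be the transitive collapse of $X_m$, and let $\sigma\colon Q\to M|\eta_m$
be the inverse of the collapse. Then $\sigma$ is $\Sigma_1$-elementary. By Claim
3, $\crit(\sigma)=\alpha$ and $\sigma(\alpha)=\delta$. Thus
$\sigma(M|\alpha)=M|\delta$, and $M|\alpha\prec M|\delta$. As $\alpha$ is a
cardinal of $V$, it follows that
\begin{equation}\label{limit}
 u_{m+1}\text{ is a limit cardinal of $M$, for every $m\ge 1$.}
\end{equation}
By condensation, $Q=J_\theta(M|\alpha)$ for some $\theta>\alpha$. By the
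elementarity of $\sigma$, $\alpha$ is regular and Woodin in $Q$.

From now on assume $m\ge 2$, so that $u_2<\alpha$. The map $\sigma$ fixes the
arguments and values of $f_m$. So the $\Sigma_1$ definition of $f_m$, with its
parameters collapsed, defines $f_m$ over $Q$. Hence
$f_m\in J_{\theta+\omega}(M|\alpha)$, and $\alpha$ is singular there. We have
shown that $Q=Q(\alpha)$.

Let $d_k=\sigma^{-1}(c_k)$ for $1\le k\le m$.

\claim{4} $p(\alpha)=\{d_1,\dots,d_m\}$.

\pf By the definition of $X_m$, we have
$Q=\hull^Q((\alpha+1)\cup\{d_1,\dots,d_m\})$. So $p(\alpha)$ is defined. Suppose
that $p(\alpha)<\{d_1,\dots,d_m\}$, and let $d_k$ be the largest element of the
symmetric difference. Then
$(\alpha+1)\cup p(\alpha)\subseteq d_k\cup\{d_{k+1},\dots,d_m\}$, so
\[
 d_k\in\hull^Q(d_k\cup\{d_{k+1},\dots,d_m\}).
\]
Applying $\sigma$, and using $\eta_m\le c_{m+1}$, we get
\[
 c_k\in\hull^{M|c_{m+1}}(c_k\cup\{c_{k+1},\dots,c_m\}).
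\]
This is a first order statement about $c_k,\dots,c_{m+1}$ in $M$. So for
$N=M_1(x)$,
\[
 u_k\in\hull^{N|u_{m+1}}(u_k\cup\{u_{k+1},\dots,u_m\}).
\]
Let $z$ be a real coding $N|\delta^N$. Then the Silver indiscernible $u_k$ is
definable in $L[z]$ from $z$, ordinals below $u_k$, and larger Silver
indiscernibles. This is impossible. \done

This finishes the proof of Theorem \ref{main}.

\medskip\noindent
{\em Remark.} Conjecture A does hold for clubs. Let $C\in M$ be club in $\delta$.
Pulling $C$ back to some $N\in\cF$ and using indiscernibles, we see that for some
$k$, $C$ is definable over $M|c_{k+1}$ from $c_1,\dots,c_k$ and finitely many
ordinals below $\delta$. So $C\in X_m$ for all large $m$. For such $m$, Claim 3
implies that $C$ is unbounded in $u_{m+1}$, and therefore $u_{m+1}\in C$.

\section{Proofs of \ref{cor} and \ref{kappa}}

\noindent{\em Proof of \ref{cor}.}

\medskip\noindent
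If $Q(\alpha)$ is defined, then its height is below $(\alpha^+)^M$. So the
partial functions $\alpha\mapsto Q(\alpha)$ and $\alpha\mapsto p(\alpha)$ are
definable over $M|\delta$. By Theorem \ref{main}, the set
\[
 A=\{\alpha<\delta\mid p(\alpha)\text{ is defined and has an odd number of elements}\}
\]
satisfies (1).

For (2), fix a recursive list $\langle\varphi_m\mid m\ge 2\rangle$ of all formulae
in the language of $x$-premice, such that the free variables of $\varphi_m$ are
among $v_1,\dots,v_{m-1}$. Put $\alpha\in B$ iff $p(\alpha)=\{d_1<\dots<d_m\}$ for
some $m\ge 2$, $d_m$ is a limit ordinal, and
\[
 Q(\alpha)|d_m\models\varphi_m[d_1,\dots,d_{m-1}].
\]
By Theorem \ref{main}, $u_{m+1}\in B$ iff
$M|c_m\models\varphi_m[c_1,\dots,c_{m-1}]$. This holds iff
$M_1(x)|u_m\models\varphi_m[u_1,\dots,u_{m-1}]$. Since $M_1(x)|u_m\prec M_1(x)$,
we have (2).

For (3), suppose again that $p(\alpha)=\{d_1<\dots<d_m\}$ with $m\ge 2$.
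Interpret the $\Sigma_1$ definitions of $V$ and $g$ over $Q(\alpha)$, with
$M|\alpha$ in place of $M|\delta$. Let $\tau$ be the order type of $V(d_m)$ so
interpreted, and let
\[
 f(\alpha)=\sup\{g(\langle d_1,\dots,d_{m-1}\rangle,\zeta)\mid
 \zeta\in V(d_{m-1})\wedge\otp(V(d_{m-1})\cap\zeta)<\tau\}.
\]
Set $f(\alpha)=0$ wherever this does not make sense.

Now let $\alpha=u_{m+1}$. We have $V_m\subseteq X_m$, so $\tau=u_2$ by Claim 2 of
\S 3. By the same claim, the first $u_2$ elements of $V^M(c_{m-1})$ are the
elements of $V_{m-1}$, and these also lie in $X_m$. Since $\sigma$ is the
identity on $\alpha$, Claim 3 of \S 3 gives
\[
 f(u_{m+1})=\sup(\ran(f_{m-1}))=u_m.
\]
\hfill$\square$

\bigskip\noindent
{\em Proof of \ref{kappa}.}

\medskip\noindent
Recall that $\boldsymbol{\delta}^1_3=u_\omega^+$ is regular. Since $T_2$ is coded
by a subset of $u_\omega$, every $\kappa_3^y$ is below $\boldsymbol{\delta}^1_3$.

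These ordinals are also cofinal in $\boldsymbol{\delta}^1_3$. Indeed, there is a
complete $\Pi^1_3$ set consisting of those $y$ for which the corresponding
section of $T_2$ is wellfounded, and the rank of such a section is below
$\kappa_3^y$. By Martin's theorem, $\boldsymbol{\Delta}^1_3$ is closed under
unions and intersections of length less than $\boldsymbol{\delta}^1_3$. So if the
ranks were bounded below $\boldsymbol{\delta}^1_3$, the complete set would be
$\boldsymbol{\Delta}^1_3$.

For $\beta<u_2$, let
\[
 k(\beta)=\min\{\kappa_3^x\mid x\in\mathbb R\wedge (u_1^+)^{L[x]}\ge\beta\}.
\]
By regularity, $k$ is bounded in $\boldsymbol{\delta}^1_3$. Fix $y$ such that
$k(\beta)<\kappa_3^y$ for all $\beta<u_2$.

By (\ref{limit}), $(u_n^+)^{M_{1,\infty}(y)}<u_{n+1}$ for every $n\ge 1$. The
ordinals $(u_n^+)^{L[z]}$, for $z$ a real, are cofinal in $u_{n+1}$. So by
countable choice there is a single real $z$ such that
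\[
 (u_n^+)^{M_{1,\infty}(y)}<(u_n^+)^{L[z]}\qquad\text{for all }n\ge 1.
\]
Let $\beta=(u_1^+)^{L[z]}$, and let $x$ attain the minimum in the definition of
$k(\beta)$. Then $\kappa_3^x<\kappa_3^y$, and
$(u_1^+)^{L[z]}\le(u_1^+)^{L[x]}$. The $u_n$ are indiscernibles for $L[x,z]$, so
the last inequality holds with any $u_n$ in place of $u_1$. Finally,
$L[x]\subseteq M_{1,\infty}(x)$. Hence for all $n\ge 1$,
\[
 (u_n^+)^{M_{1,\infty}(y)}<(u_n^+)^{L[z]}\le(u_n^+)^{L[x]}
 \le(u_n^+)^{M_{1,\infty}(x)}.
\]
The pair $(x,y)$ refutes the forward implication in Conjecture B, and the pair
$(y,x)$ refutes the reverse implication.
\hfill$\square$

\end{document}
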